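# A short proof of asymptotic normality of the pseudo-likelihood estimator on permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Tagami proved that the pseudo-likelihood estimator in a class of exponential families on permutations is asymptotically normal at every parameter value. Their proof uses the method of moments, a local limit theorem, and a law of large numbers obtained from large deviations. We give a short proof of the full theorem that uses none of these as inputs. Swapping two values of the permutation gives a Stein identity. With the test function $w\mapsto w$, this identity yields the law of large numbers. With $w\mapsto e^{itw}$, it yields the central limit theorem.

## 1. The theorem

Let $Q=[0,1]^2$, with points $z=(x,y)$ and $z'=(x',y')$. For a function $p$ on $Q$, put
$$\Box p(z,z')=p(x,y)+p(x',y')-p(x,y')-p(x',y).$$
Fix a continuous $f:Q\to\mathbb R^L$ and any $\theta_0\in\mathbb R^L$. Write
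$$g=\Box f,\qquad F=\theta_0^\top f,\qquad G=\theta_0^\top g=\Box F.$$
The random permutation $\pi\in S_n$ has law
$$\mathbb P(\pi)\propto\exp\sum_{j=1}^nF(Z_j),\qquad Z_j=\Big(\frac jn,\frac{\pi(j)}n\Big).$$
This family includes the Mallows models with Spearman's footrule and Spearman's rank correlation.

For a function $h$ on $Q^2$, abbreviate $h_{jk}=h(Z_j,Z_k)$. The log pseudo-likelihood and its gradient are
$$\ell_n(\theta)=-\sum_{j<k}\log\big(1+e^{-\theta^\top g_{jk}}\big),\qquad
\mathbf L_n(\theta)=\sum_{j<k}\frac{g_{jk}}{1+e^{\theta^\top g_{jk}}}.$$

Let $u$ be Lebesgue measure on $Q$, and let $\mathcal M$ be the set of probability measures on $Q$ with uniform marginals. Write $m(F)=\int F\,dm$, and let $D$ denote relative entropy. Define $\mu$ as the maximiser of
$$m\longmapsto m(F)-D(m\|u),\qquad m\in\mathcal M. \tag{1}$$
Its existence and uniqueness are proved in Lemma 2. With $s=g/(1+e^G)$ and $\omega(t)=e^t/(1+e^t)^2$, set
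$$\Sigma=\int_{Q^3}s(z,z')\,s(z,z'')^\top\,d\mu^{\otimes3},\qquad
A=\frac12\int_{Q^2}\omega(G)\,gg^\top\,d\mu^{\otimes2}.$$

**Theorem** (Mukherjee and Tagami [1, Theorem 1.5]). *Suppose that $f_1,\dots,f_L$ are linearly independent, and that $\int_0^1f(x,t)\,dt=\int_0^1f(t,y)\,dt=0$ for all $x,y$. Then:*

*(a) $n^{-3/2}\mathbf L_n(\theta_0)\Rightarrow N(0,\Sigma)$.*

*(b) The matrix $A$ is positive definite. With probability tending to one, the equation $\mathbf L_n(\theta)=0$ has exactly one root $\hat\theta\in\mathbb R^L$, and*
$$\sqrt n\,(\hat\theta-\theta_0)\Rightarrow N(0,A^{-1}\Sigma A^{-1}).$$

## 2. Previous work and what is new

Mukherjee [2] proved $\sqrt n$-consistency of $\hat\theta$ when $L=1$. The only earlier proof of the theorem that I know of is the one in [1]. It has four ingredients.

1. It takes the existence, uniqueness and form of the limiting measure $\mu$ from [2]. There, convergence to $\mu$ rests on a large deviation principle for permutations [2, 4].
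2. It takes from [3] a local limit theorem, which gives the asymptotics of $\mathbb P(\pi(j_1)=k_1,\dots,\pi(j_r)=k_r)$ for every $r$, uniformly in the indices.
3. It compares every moment of the score with that of an auxiliary Gaussian array, through a case analysis of multigraphs [1, Lemma 2.2].
4. It passes to the estimator by a five-step lemma on M-estimators [1, Lemma 2.3].

Two later papers treat related problems. Deb [5] proves central limit theorems for conditionally centred statistics with dense interactions, again by the method of moments. He conditions on all coordinates but one, which is degenerate for a permutation. Duan, Lyu and Powell [6] prove a central limit theorem for the linear statistics $\sum_jf(Z_j)$. They use Fredholm determinant asymptotics for the partition function, and obtain the law of large numbers from large deviations.

**What is new is the proof.** The main observation is that the swap symmetry of the score is shared by a large class of kernels, and that this class determines $\mu$. One elementary estimate for the class (Lemma 1), followed by a compactness argument (Lemma 2), therefore replaces ingredients 1–3. One Taylor expansion on a ball of radius $n^{-1/3}$ replaces ingredient 4.

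No result about random permutations or optimal transport is assumed. Beyond calculus and basic measure theory, we use only:

- the Stone–Weierstrass, Lévy continuity and Slutsky theorems;
- weak compactness of the probability measures on a compact metric space;
- the inequality $D(m\|\nu)\ge0$, with equality only if $m=\nu$.

**Credit for the techniques.** The conditional centring of the score is [1, Lemma 2.1], and we reprove it in more general form as (2). The Taylor argument in Lemma 1 is Stein's [7], and its use with characteristic functions follows Tikhomirov [8] and Bolthausen [9]. Jensen and Künsch [10] and Comets and Janžura [11] used conditional centring in place of mixing for spatial Gibbs models. The identification of the limit in Lemma 2 is a two-point analogue of the cyclical invariance method of Ghosal, Nutz and Bernton [12]. Its last step is Csiszár's entropy identity [13]. Locating a root inside a small ball is the classical argument for likelihood equations.

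## 3. Proof of the theorem

### 3.1. The swap identity

Let $\tau(z,z')=((x,y'),(x',y))$. Call a continuous function $h:Q^2\to\mathbb R$ **balanced** if
$$h(z,z')=h(z',z)\qquad\text{and}\qquad h\circ\tau=-e^Gh.$$
Taking $z'=z$ shows that $h(z,z)=0$.

For any $p$, the function $\Box p$ is symmetric and $(\Box p)\circ\tau=-\Box p$. In particular $G\circ\tau=-G$. Also, $\tau$ changes $F(z)+F(z')$ into $F(z)+F(z')-G(z,z')$. Hence the following kernels are balanced:
$$\xi^\top s=\frac{\xi^\top g}{1+e^G}\quad(\xi\in\mathbb R^L),\qquad\qquad
h^p(z,z')=e^{-F(z)-F(z')}\,\Box p(z,z')\quad(p\in C(Q)).$$

Let $\nu_n=\frac1n\sum_j\delta_{Z_j}$. For a balanced $h$, put $M=\|h\|_\infty$ and $R_j=\sum_kh_{jk}$, and define
$$W=n^{-3/2}\sum_{j<k}h_{jk}=\frac{\sqrt n}2\,\nu_n^{\otimes2}(h),\qquad
V=n^{-3}\sum_jR_j^2=\int h(z,z')h(z,z'')\,d\nu_n^{\otimes3}.$$
Note that $0\le V\le M^2$.

**Lemma 1.** *If $h$ is balanced and $\varphi\in C^2(\mathbb R;\mathbb C)$ has bounded first and second derivatives, then*
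$$\big|\mathbb E[W\varphi(W)]-\mathbb E[V\varphi'(W)]\big|\le\frac{M^2\|\varphi'\|_\infty}{2n}+\frac{M^3\|\varphi''\|_\infty}{\sqrt n}.$$

*Proof.* Fix $j<k$. Swapping the values $\pi(j)$ and $\pi(k)$ is an involution of $S_n$. It multiplies $\mathbb P(\pi)$ by $e^{-G_{jk}}$ and $h_{jk}$ by $-e^{G_{jk}}$, so it reverses the sign of $\mathbb P(\pi)h_{jk}$. Therefore
$$\mathbb E[h_{jk}Y]=0\quad\text{whenever $Y$ is unchanged by this swap.} \tag{2}$$

The terms of $W$ that involve the index $j$ or $k$ add up to
$$\Delta_{jk}=n^{-3/2}(R_j+R_k-h_{jk}).$$
There are $2n-3$ of them, so $|\Delta_{jk}|\le2M/\sqrt n$. The swap does not change $W-\Delta_{jk}$, so (2) gives
$$\mathbb E[W\varphi(W)]=n^{-3/2}\sum_{j<k}\mathbb E\Big[h_{jk}\big(\varphi(W)-\varphi(W-\Delta_{jk})\big)\Big].$$
Replace each difference $\varphi(W)-\varphi(W-\Delta_{jk})$ by $\Delta_{jk}\varphi'(W)$. By Taylor's theorem, the total error is at most
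$$n^{-3/2}\cdot\frac{n^2}2\cdot M\cdot\frac{\|\varphi''\|_\infty}2\cdot\frac{4M^2}n=\frac{M^3\|\varphi''\|_\infty}{\sqrt n}.$$
The resulting coefficient of $\varphi'(W)$ is
$$n^{-3}\sum_{j<k}h_{jk}(R_j+R_k-h_{jk})=V-n^{-3}\sum_{j<k}h_{jk}^2,$$
which differs from $V$ by at most $M^2/(2n)$. ∎

### 3.2. The law of large numbers

**Lemma 2.** *The functional (1) has a unique maximiser $\mu$, and $\mu$ has a positive density. For every $r\ge1$ and every $H\in C(Q^r)$, we have $\nu_n^{\otimes r}(H)\to\mu^{\otimes r}(H)$ in probability.*

*Proof.* Lemma 1 with $\varphi(w)=w$ gives $\mathbb EW^2\le2M^2$. Hence
$$\nu_n^{\otimes2}(h)=2W/\sqrt n\to0\quad\text{in probability, for every balanced }h. \tag{3}$$

The probability measures on $Q$ form a compact metrisable space under weak convergence. On this space, each map $\nu\mapsto\nu^{\otimes r}(H)$ is continuous. This is clear when $H$ is a polynomial, and follows in general by uniform approximation.

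By compactness, every subsequence of $(\nu_n)$ has a further subsequence that converges in distribution to a random probability measure $\nu$. Both marginals of $\nu_n$ are uniform on $\{1/n,\dots,1\}$, so $\nu\in\mathcal M$ almost surely. By (3), almost surely $\nu^{\otimes2}(h^p)=0$ for each of the countably many monomials $p$. Fix a realisation of $\nu$ with these properties.

Let $\lambda=e^{-F}\nu$, with marginals $\lambda_1$ and $\lambda_2$. For every monomial $p$,
$$0=\nu^{\otimes2}(h^p)=\lambda^{\otimes2}(\Box p)=2\lambda(Q)\,\lambda(p)-2(\lambda_1\otimes\lambda_2)(p).$$
Polynomials are dense in $C(Q)$, so $\lambda$ is a product measure:
$$\lambda=\frac{\lambda_1\otimes\lambda_2}{\lambda(Q)}.$$
Since $\nu$ has uniform marginals, $\lambda_1$ and $\lambda_2$ have densities between $e^{-\|F\|_\infty}$ and $e^{\|F\|_\infty}$. Thus $\nu=e^F\lambda$ has a density of the form
$$e^{F(x,y)+a(x)+b(y)},\qquad a,b\text{ bounded and measurable}.$$

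Every $m\in\mathcal M$ has uniform marginals, so
$$m(F)-D(m\|u)=-D(m\|\nu)-\int_0^1a-\int_0^1b,$$
where both sides may be $-\infty$. The right side is maximised exactly at $m=\nu$. So (1) has a unique maximiser $\mu$, and $\nu=\mu$.

Every subsequential limit is therefore the same deterministic measure $\mu$. Hence $\nu_n\to\mu$ in probability, and the last claim follows by continuity. ∎

### 3.3. Proof of part (a)

Fix $\xi\in\mathbb R^L$ and take $h=\xi^\top s$, so that $W=n^{-3/2}\xi^\top\mathbf L_n(\theta_0)$. By Lemma 2, $V\to\sigma^2:=\xi^\top\Sigma\xi$ in probability. Since $V$ is bounded, $\mathbb E|V-\sigma^2|\to0$.

Let $\psi_n(t)=\mathbb Ee^{itW}$. Lemma 1 with $\varphi(w)=e^{itw}$ gives, uniformly for $t\in[0,1]$,
$$\psi_n'(t)=i\,\mathbb E[We^{itW}]=-t\,\mathbb E[Ve^{itW}]+O(n^{-1/2})=-t\sigma^2\psi_n(t)+o(1).$$
So the derivative of $e^{\sigma^2t^2/2}\psi_n(t)$ tends to zero uniformly on $[0,1]$. As $\psi_n(0)=1$, we obtain
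$$\mathbb E\exp\big(i\,\xi^\top n^{-3/2}\mathbf L_n(\theta_0)\big)=\psi_n(1)\longrightarrow e^{-\xi^\top\Sigma\xi/2}.$$
This holds for every $\xi$, and Lévy's continuity theorem gives (a). ∎

### 3.4. Proof of part (b)

The centring assumption on $f$ gives $\int_Qg(z,z')\,dz'=f(z)$. By linear independence, the continuous function $\xi^\top g$ is therefore not identically zero when $\xi\ne0$. Since $\mu$ has a positive density, $\xi^\top A\xi>0$. Let $2c>0$ be the least eigenvalue of $A$.

The Hessian of $\ell_n$ is
$$\nabla^2\ell_n(\theta)=-\sum_{j<k}\omega(\theta^\top g_{jk})\,g_{jk}g_{jk}^\top. \tag{4}$$
By part (a) and Lemma 2 respectively,
$$U_n:=n^{-2}\mathbf L_n(\theta_0)=O_{\mathbb P}(n^{-1/2}),\qquad
A_n:=-n^{-2}\nabla^2\ell_n(\theta_0)=\tfrac12\nu_n^{\otimes2}\big(\omega(G)gg^\top\big)\xrightarrow{\ \mathbb P\ }A.$$
Since $g$ and $\omega'$ are bounded, Taylor's theorem gives a constant $C$, depending only on $f$, such that
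$$\big|n^{-2}\mathbf L_n(\theta_0+\delta)-U_n+A_n\delta\big|\le C|\delta|^2\qquad\text{for all }\delta\in\mathbb R^L. \tag{5}$$

Put $\varepsilon=n^{-1/3}$. With probability tending to one,
$$A_n\succeq cI\qquad\text{and}\qquad|U_n|+C\varepsilon^2<c\varepsilon.$$
Work on this event. As $A_n$ is invertible, the vectors $g_{jk}$ span $\mathbb R^L$. By (4), $\ell_n$ is then strictly concave on $\mathbb R^L$, so $\mathbf L_n$ has at most one root.

For $|\delta|=\varepsilon$, (5) gives
$$n^{-2}\,\delta^\top\mathbf L_n(\theta_0+\delta)\le\varepsilon\big(|U_n|-c\varepsilon+C\varepsilon^2\big)<0.$$
Thus $\ell_n$ has negative outward derivative on the boundary of the ball $|\theta-\theta_0|\le\varepsilon$. Its maximum over this ball is attained at an interior point $\hat\theta$, which is the required root.

Finally, (5) with $\delta=\hat\theta-\theta_0$ gives
$$\big|A_n\sqrt n(\hat\theta-\theta_0)-\sqrt n\,U_n\big|\le C\sqrt n\,\varepsilon^2=Cn^{-1/6}.$$
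We have $\sqrt n\,U_n\Rightarrow N(0,\Sigma)$ and $A_n\to A$ in probability, so Slutsky's theorem gives (b). ∎

## 4. A complement: the limit is nondegenerate

The proof of the theorem is complete. The confidence intervals of [1, Lemma 1.9] also require $\Sigma$ to be positive definite. This is not checked in [1], and it follows quickly from the same symmetry.

**Proposition.** *Under the hypotheses of the theorem, $\Sigma$ is positive definite.*

*Proof.* Let $\xi\ne0$. Put $h=\xi^\top s$, $\bar h(z)=\int h(z,z')\,\mu(dz')$ and $K(z,z')=\xi^\top f(z)+\xi^\top f(z')$.

The kernel $h\,(K+K\circ\tau)$ is balanced, so its $\mu^{\otimes2}$-integral is zero by (3) and Lemma 2. Also, $K-K\circ\tau=\xi^\top g$, which is not identically zero by §3.4. Hence
$$0<\int\frac{(\xi^\top g)^2}{1+e^G}\,d\mu^{\otimes2}
=\mu^{\otimes2}\big(h\,(K-K\circ\tau)\big)
=2\mu^{\otimes2}(hK)
=4\mu\big(\bar h\,\xi^\top f\big).$$
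So $\bar h$ is not $\mu$-almost everywhere zero, and $\xi^\top\Sigma\xi=\mu(\bar h^2)>0$. ∎

## References

[1] S. Mukherjee and D. Tagami, *Inference on a class of exponential families on permutations*, arXiv:2304.04074 (2023).

[2] S. Mukherjee, *Estimation in exponential families on permutations*, Ann. Statist. 44 (2016), 853–875.

[3] S. Mukherjee, *Fixed points and cycle structure of random permutations*, Electron. J. Probab. 21 (2016).

[4] J. Trashorras, *Large deviations for symmetrised empirical measures*, J. Theoret. Probab. 21 (2008), 397–412.

[5] N. Deb, *Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields*, arXiv:2510.04972 (2025).

[6] D. Duan, H. Lyu and W. Powell, *Poisson contingency tables, Gibbs permutations, and entropic optimal transport*, arXiv:2610.14616 (2026).

[7] C. Stein, *A bound for the error in the normal approximation to the distribution of a sum of dependent random variables*, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. 2 (1972), 583–602.

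[8] A. N. Tikhomirov, *On the convergence rate in the central limit theorem for weakly dependent random variables*, Theory Probab. Appl. 25 (1980), 790–809.

[9] E. Bolthausen, *On the central limit theorem for stationary mixing random fields*, Ann. Probab. 10 (1982), 1047–1050.

[10] J. L. Jensen and H. R. Künsch, *On asymptotic normality of pseudo likelihood estimates for pairwise interaction processes*, Ann. Inst. Statist. Math. 46 (1994), 475–486.

[11] F. Comets and M. Janžura, *A central limit theorem for conditionally centred random fields with an application to Markov fields*, J. Appl. Probab. 35 (1998), 608–621.

[12] P. Ghosal, M. Nutz and E. Bernton, *Stability of entropic optimal transport and Schrödinger bridges*, J. Funct. Anal. 283 (2022); arXiv:2106.03670.

[13] I. Csiszár, *I-divergence geometry of probability distributions and minimization problems*, Ann. Probab. 3 (1975), 146–158.
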